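# Limits of Time and Ensemble Averaging in the Levy Flight Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time averages of the squared displacement of a Levy flight of index $\gamma$ have been reported to grow as $t^{2/\gamma}$, and it was left open which averaging methods give this law precisely. We treat all weighted averages over trajectories and time windows at once. None of them gives a reproducible superdiffusive exponent between times $t$ and $2t$, whatever the cutoff and the amount of data. An exponent $\alpha$ near 1 can be obtained reliably within an error of order $|\alpha-1|^{2/\gamma}$, and no better. For isotropic stable flights in two or more dimensions, the best possible probability of an error at most $\varepsilon$ has the exact order $\min(1,\varepsilon^{\gamma/2}/|\alpha-1|)$. For a general symmetric walk, reproducible anomalous exponents are excluded if and only if the jumps belong to the Feller class. Finally, some quadratic average of $n$ jumps with maximum length $l_m$ is self-averaging if and only if $n/l_m^\gamma\to\infty$.

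*PACS codes and Keywords*: 05.40.Fb, 02.50.-r, Levy flight, Anomalous diffusion, Time average, Non-ergodicity.

## 1. Introduction

Transport in turbulent fluids, disordered materials and living cells is commonly classified by the exponent in

$$\langle r^2(t)\rangle\propto t^\alpha ,\tag{1}$$

and it is called anomalous when $\alpha\ne1$. The simplest model with long jumps is the Levy flight, in which the jump length exceeds $r$ with probability of order $r^{-\gamma}$, $0<\gamma<2$. Its typical squared displacement grows as $t^{2/\gamma}$, but its second moment is infinite [1]. So the left side of (1) has to be replaced by an average of finitely many data, and the outcome depends on how that average is taken.

Ghaemi, Zabihinpour and Asgari [2] simulated a flight with $\gamma=1/2$ and maximum jump length $l_m$. Their ensemble averages were linear in time, while block averages along one trajectory were fitted by $t^4$. They suggested that the flight is non-ergodic and asked which averaging methods lead to a precise result.

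The answer is known for equal weights. The sliding time average of a stable flight is linear in the lag, with a random amplitude. This was argued by Chechkin and Gonchar [3] and derived by Burnecki and Weron [4] and by Froemberg and Barkai [5]. The closest rigorous work is that of Zamparo [6], who determined the scaling of equally weighted empirical moments of self-similar Levy processes. Coupled models are studied in [7], and ergodicity criteria are reexamined in [8]. For Gaussian processes the weights have also been optimized [9,10], and a suitable weight can make a non-ergodic average ergodic [9]. It is therefore natural to hope that some weighting recovers $t^{2/\gamma}$ reproducibly. To our knowledge, no result covering all weights has been available for Levy flights.

In section 2 we determine: a) the best precision with which any weighting can give an anomalous exponent, b) exactly which jump distributions forbid a reproducible anomalous exponent, and c) the best precision of the amplitude under a cutoff. As in [4,5], the squares of single jumps play the leading role. For arbitrary weights, however, the cross terms need not be small and there is no single limit law, so we work with inequalities that are uniform in the weights.

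## 2. Weighted Averages of the Levy Flight

Let $X_j(k)=\xi_{j,1}+\dots+\xi_{j,k}$ be the position on trajectory $j$ after $k$ steps. The jumps are independent copies of a symmetric random vector $\xi\in\mathbb R^d$. We assume that $Y=|\xi|^2$ is positive and not constant, and choose the unit of length so that 1 is a median of $Y$. We write $T(x)=P(Y>x)$ and $\beta=\gamma/2$.

An *averaging method* is a finite, non-random list of trajectories $j_i$, integer times $0\le s_i\le e_i$ and weights $w_i>0$. It produces the curve

$$M(t)=\sum_i w_i\,|X_{j_i}(e_i+t)-X_{j_i}(s_i)|^2,\qquad t=1,2,\dots\tag{2}$$

The method is *plain* if $e_i=s_i$ for all $i$. Ensemble averages, sliding averages over a fixed set of starting times, and their weighted mixtures are plain. The block average of [2] is the case of one trajectory, $s_i=0$ and consecutive $e_i$. The same weights are used along the whole curve, since otherwise any power of $t$ could be inserted by hand.

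The measured exponent and its best success probability are

$$\hat\alpha(t)=\log_2\frac{M(2t)}{M(t)},\qquad \Pi_t(\alpha,\varepsilon)=\sup_{\rm methods}P\big(|\hat\alpha(t)-\alpha|\le\varepsilon\big).\tag{3}$$

An undefined $\hat\alpha$ counts as a failure. For $\alpha<1$ the supremum is over plain methods only, because an offset $e_i-s_i$ lowers the slope even for normal diffusion. If the curve follows a multiple of $t^\alpha$ within a factor $2^{\varepsilon/2}$ on a range containing $t$ and $2t$, then the event in (3) occurs, even when the multiple is random.

Our assumptions on the flight are that, for some $A\ge1$,

$$T(\lambda x)\le A\lambda^{-\beta}T(x)\quad(\lambda,x\ge1),\tag{4}$$

$$P(|Y-x|\ge x/A)\ge1/A\quad(x>0).\tag{5}$$

They hold with $A$ independent of $l_m\in[2,\infty]$ if the jump length has density proportional to $r^{-1-\gamma}$ on $[1,l_m]$, or such probabilities on $\{1,\dots,l_m\}$. The same is true for the modulus of a standard symmetric stable variable conditioned not to exceed $l_m$. Indeed, (4) is trivial if $\lambda\le16$ or if its left side vanishes. Otherwise $T(x)\ge cx^{-\beta}$ and $T(\lambda x)\le C(\lambda x)^{-\beta}$. Relation (5) only requires mass near two distinct lengths, so every fixed distribution considered here satisfies it with some $A$.

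We call the flight *regular* if $P(|\xi|\le x)\le Ax^{\gamma'}$ for some $\gamma'>\gamma$ and all $x>0$, and one of the following holds.

- **(G)** $d\ge2$ and $\xi$ is a scale mixture of centered isotropic Gaussian vectors. This includes all isotropic stable laws.
- **(U)** $\gamma<1$ and the law of $\xi$ is a mixture of symmetric log-concave laws. This includes any length with a non-increasing density and an independent symmetric direction, since such a law is a mixture of uniform laws on centered segments. An example is the truncated stable modulus with $\gamma=1/2$.

Fix $B>1$. Unless stated otherwise, the positive constants $c,C$ depend only on $\gamma,A,B$, and for regular flights also on $d,\gamma'$.

**Theorem 1.** *Let $t\ge1$, $0<\alpha\le B$, $\alpha\neq1$, $0<\varepsilon\le1$, and $\eta=\varepsilon^{\gamma/2}/|\alpha-1|$.*

*(a) Under (4) and (5), $\Pi_t(\alpha,\varepsilon)\le1-c$ whenever $\eta\le c$.*

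*(b) If the flight is also regular, then $\Pi_t(\alpha,\varepsilon)\le C\eta$.*

*(c) If $x^\beta T(x)$ has a positive finite limit, then $\Pi_t(\alpha,\varepsilon)\ge c\min(1,\eta)$ and $\Pi_t(\alpha,\varepsilon)\ge1-C/\eta$.*

In particular, for isotropic stable flights with $d\ge2$ and any $0<\gamma<2$,

$$\Pi_t(\alpha,\varepsilon)\asymp\min\Big(1,\frac{\varepsilon^{\gamma/2}}{|\alpha-1|}\Big).\tag{6}$$

First, we reduce the problem to the squares of single jumps. Write $u=(j,k)$ and $Y_u=|\xi_u|^2$. Expand (2) in the products $\xi_u\cdot\xi_v$. The coefficient of $Y_u$ is $a_u$ in $M(t)$ and $a_u+g_u$ in $M(2t)$, where

$$a_{j,k}=\sum_{i:\,j_i=j}w_i\mathbf 1\{s_i<k\le e_i+t\},\qquad g_{j,k}=\sum_{i:\,j_i=j}w_i\mathbf 1\{e_i+t<k\le e_i+2t\}.$$

Thus $g_{j,k}\le a_{j,k-t}$, with equality for plain methods. Every non-decreasing function $f$ with $f(0)=0$ therefore satisfies

$$\sum_u f(g_u)\le\sum_u f(a_u),\quad\text{with equality for plain methods.}\tag{7}$$

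Put $\rho=2^\alpha-1$ and $\Delta=|\rho-1|$, so that $\Delta\asymp|\alpha-1|$. The event in (3) implies

$$|Q|\le2^B\varepsilon M(t),\qquad Q=M(2t)-(1+\rho)M(t).\tag{8}$$

The diagonal coefficients of $Q$ are $h_u=g_u-\rho a_u$. Define

$$D=\sum_u a_uY_u,\qquad W=\sum_u h_uY_u,\qquad N=|W|+\Big(\sum_u h_u^2Y_u^2\Big)^{1/2}.$$

The function $G(x)=\sum_uE\min(1,a_uY/x)$ is continuous and decreases from a value at least 1 to zero. We multiply all weights by a constant so that $G(1)=1/4$. Since $P(Y\ge1)\ge1/2$, this forces $a_u\le1/2$.

Given the jumps up to their signs, $M(t)$ has mean $D$. Markov's inequality then gives

$$P(M(t)>x)\le E\min(1,D/x)\le G(x).\tag{9}$$

Applying (4) at the points $1/a_u$ and then integrating, we get for $x\ge1$

$$\sum_uP(a_uY>x)\le Ax^{-\beta},\qquad G(x)\le Cx^{-\beta}.\tag{10}$$

The first lemma shows that the cross terms cannot hide the diagonal.

**Lemma 1.** *Under (5), $P(|Q|>cy)\ge cP(N>y)$ for all $y>0$. This holds for any finite form $Q=x+\sum q_{uv}\xi_u\cdot\xi_v$, with $h_u=q_{uu}$ and $W=x+\sum h_uY_u$.*

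*Proof.* A polynomial $F$ of degree at most two in independent signs satisfies $EF^4\le81(EF^2)^2$, by Bonami's lemma [11]. The Paley–Zygmund inequality gives

$$P\big(|F|\ge\tfrac12(EF^2)^{1/2}\big)\ge1/144.\tag{11}$$

Given the jumps up to their signs, $Q$ is such a polynomial with mean $W$. Hence $P(|Q|>y/2)\ge P(|W|>y)/144$.

Let $N_2^2=\sum h_u^2Y_u^2$, and let $W'$ be formed from independent copies $Y'_u$. Condition on the $Y_u$. By (5), the terms with $|Y_u-Y_u'|\ge Y_u/A$ carry on average a fraction at least $1/A$ of $N_2^2$. So they carry a fraction at least $1/(2A)$ with probability at least $1/(2A)$, and in that case

$$\sum h_u^2(Y_u-Y'_u)^2\ge N_2^2/(2A^3).$$

The terms of $W-W'$ are independent and symmetric. Applying (11) to their signs gives

$$2P(|W|>cy)\ge P(|W-W'|>2cy)\ge cP(N_2>y).$$

Since $N=|W|+N_2$, the lemma follows. ∎

In the next step we show that (7) prevents $N$ from being small. Fix $K\ge1$ with $G(K)\le1/8$. By (10), $K$ can be chosen independently of the method. Put $\theta=2^BK$ and

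$$V(y)=\sum_uE\min(1,h_u^2Y^2/y^2),\qquad R(y)=\sum_uE\big[\min(|h_u|Y,\theta);\,|h_u|Y>y\big].$$

**Lemma 2.** *For every $y>0$, $P(N\le y)\le e^{1-V(y)/2}$. If $R(y)\le\Delta/16$, then also*

$$P(N\le y)\le512\,(V(y)+2)\,y^2/\Delta^2.$$

*Proof.* If $N\le y$, then $\sum\min(1,h_u^2Y_u^2/y^2)\le1$. The first bound follows from the exponential Markov inequality, because $e^{-x}\le1-x/2$ on $[0,1]$.

For the second bound, let

$$z_u=\min(g_uY_u,\theta)-\min(\rho a_uY_u,\theta).$$

The difference $\min(x,\theta)-\min(\rho x,\theta)$ never has the sign opposite to $1-\rho$, and it equals $(1-\rho)x$ for $0\le x\le K$. Moreover,

$$\sum_uE[a_uY;\,a_uY\le K]\ge G(1)-G(K)\ge1/8.$$

Now use (7) with $f(a)=E\min(aY,\theta)$. It gives $\sum Ez_u\le-\Delta/8$ if $\rho>1$, and $\sum Ez_u\ge\Delta/8$ if $\rho<1$ and the method is plain.

The number $z_u$ lies between 0 and $h_uY_u$, and $|z_u|\le\theta$. So the sum $Z=\sum z_u\mathbf 1\{|h_u|Y_u\le y\}$ satisfies

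$$|EZ|\ge\Delta/8-R(y)\ge\Delta/16,\qquad \operatorname{Var}Z\le y^2V(y).$$

We have $z_u=h_uY_u$ unless $\max(g_u,\rho a_u)Y_u>\theta$. The number $\Lambda$ of these exceptions is a sum of independent indicators. By (7) its mean is at most $2G(K)\le1/4$, so $E(1+\Lambda)^2\le2$.

On the event $N\le y$ we have $|W|\le y$ and $|h_u|Y_u\le y$ for every $u$. Therefore $|Z|\le y(1+\Lambda)$, and

$$\Delta/16\le|Z-EZ|+y(1+\Lambda).$$

Markov's inequality for the square of the right side completes the proof. ∎

**Lemma 3.** *Under (4), for $0<s\le1$ and $L\ge1$,*

$$P(N\le s\Delta^{1/\beta})\le\max\big\{P(Y<1/L),\ e^{1-c(Ls)^{-\beta}},\ Cs\big\}.$$

*Proof.* Let $y=s\Delta^{1/\beta}$. If $|h_u|>Ly$ for some $u$, then $N\le y$ forces $Y_u<1/L$, which gives the first bound.

Otherwise, for every $u$ and every $x>0$,

$$P\big(|h_u|Y>\max(x,y)\big)\le A(Ly/x)^\beta P(|h_u|Y>y).$$

For $x\ge Ly$ this follows from (4) at the point $Ly/|h_u|\ge1$, and for $x<Ly$ it is trivial. Integrating over $0<x<\theta$ and summing over $u$ gives

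$$R(y)\le C_1(Ls)^\beta\Delta\,V(y).$$

If $V(y)>(Ls)^{-\beta}/(16C_1)$, the first part of Lemma 2 gives the second bound. If not, then $R(y)\le\Delta/16$, and the second part gives $P(N\le y)\le Cs^{2-\beta}\Delta^{2/\beta-2}\le Cs$. ∎

*Proof of Theorem 1(a).* Lemma 3 with $L=1$ and a small constant $s$ gives $P(N>s\Delta^{1/\beta})\ge1/2$. By Lemma 1, $P(|Q|>c_1\Delta^{1/\beta})\ge c_1$. By (9) and (10),

$$P\big(2^B\varepsilon M(t)>c_1\Delta^{1/\beta}\big)\le C\eta.$$

So (8) fails with probability at least $c_1-C\eta$. ∎

*Proof of Theorem 1(b).* Let $E_*$ and $P_*$ denote conditioning on the mixture components of all jumps. Under $P_*$ the jumps are independent, symmetric and log-concave. Put $\nu^2=E_*Q^2$ and $\bar D=E_*D=E_*M(t)$. Take $\kappa=1/2$ in case (U), and any $\kappa\in(\beta,1)$ in case (G).

Fix $\beta<p<p'<\min(\kappa,\gamma'/2)$, and write $\tilde N=N/\Delta^{1/\beta}$. Lemma 3 with $L=s^{-\zeta}$, where $\zeta<1$ is close to 1, bounds $P(\tilde N\le s)$ by a constant times a power of $s$ larger than $p'$. Hence

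$$E\tilde N^{-p'}\le C.\tag{12}$$

We need two conditional estimates:

$$E_*N^2\le C\nu^2,\qquad P_*(|Q|\le x\nu)\le Cx^\kappa\quad(x>0).\tag{13}$$

For the first one, a symmetric log-concave density is non-increasing along rays in the subspace that supports it. Thus $P_*(Y_u\le x/4)\ge2^{-d}P_*(Y_u\le x)$. Taking $x=2E_*Y_u$ gives $\operatorname{Var}_*Y_u\ge2^{-d-3}(E_*Y_u)^2$, and so $\operatorname{Var}_*Y_u\ge cE_*Y_u^2$. Since $W$ is the average of $Q$ over signs,

$$\nu^2\ge E_*W^2\ge\operatorname{Var}_*W\ge c\sum h_u^2E_*Y_u^2,$$

which proves the first estimate.

In case (U), the second estimate is the Carbery–Wright inequality [12]. It states that $P(|F|\le x\|F\|_2)\le Cx^{1/2}$ for a non-zero quadratic polynomial $F$ under any log-concave law, with $C$ absolute.

In case (G), diagonalization gives $Q=\sum\lambda_i\chi_i$, where the $\chi_i$ are independent chi-square variables with $d$ degrees of freedom. With $v^2=\sum\lambda_i^2$, we have $\nu^2=(E_*Q)^2+2dv^2$ and

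$$|E_*e^{i\tau Q}|=\prod_i(1+4\lambda_i^2\tau^2)^{-d/4}\le(1+4v^2\tau^2)^{-1/2}.$$

We may assume that $x$ is small. Put $\omega=(1-\kappa)/2$. If $v\ge x^\omega\nu$, we use Esseen's inequality [13], $P(|F|\le y)\le Cy\int_0^{1/y}|Ee^{i\tau F}|d\tau$. It gives the bound $Cx^{1-\omega}\log(1/x)\le Cx^\kappa$. If $v<x^\omega\nu$, then $|Q|\le x\nu$ implies $|Q-E_*Q|\ge\nu/4$. Since $E_*|Q-E_*Q|^n\le C_nv^n$ for every $n$, this has probability at most $C_nx^{\omega n}$. A large $n$ completes (13).

The quantities $M(t)^{1/2}$ and $D^{1/2}$ are seminorms of a log-concave vector. By Borell's lemma [14], their $L^n$ norms are comparable, with constants depending only on $n$. Markov's and Hölder's inequalities and (13) now give

$$P_*\big(|Q|\le2^B\varepsilon M(t)\big)\le C\min(1,\varepsilon\bar D/\nu)^p.$$

By Paley–Zygmund, $P_*(D\ge\bar D/2)\ge c$. By (13), $P_*(N>C\nu)\le c/2$ for large $C$. So $D/N\ge c\bar D/\nu$ with conditional probability bounded below. Taking expectations, with $\delta=\varepsilon/\Delta^{1/\beta}$, we obtain

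$$P(|\hat\alpha(t)-\alpha|\le\varepsilon)\le C\,E\min(1,\delta D/\tilde N)^p.\tag{14}$$

We may assume $\delta\le1$. The function $\min(1,x)^p$ is subadditive, so the small and large terms of $D$ can be treated separately. The sum $D_0=\sum a_uY_u\mathbf 1\{a_uY_u\le1\}$ satisfies $Ee^{D_0}\le e^{(e-1)/4}$. By Hölder's inequality and (12), it contributes at most $C\delta^p$.

Now suppose $Y_u=x>1/a_u$. Lowering $Y_u$ to any value at most 1 changes $W$ by at most $|h_u|x\le N$, and it does not increase the square root in $N$. So $N$ at most doubles. Since $P(Y\le1)\ge1/2$,

$$E[\tilde N^{-p}\mid Y_u=x]\le2^{p+1}E\tilde N^{-p}\le C.$$

By (10), the large terms therefore contribute at most

$$C\sum_uE\big[\min(1,\delta a_uY)^p;\,a_uY>1\big]\le C\sum_{k\ge0}2^{-k\beta}\min(1,2^{k+1}\delta)^p\le C\delta^\beta,$$

where $p>\beta$ was used. Thus (14) is at most $C\delta^\beta\le C\eta$. ∎

The optimal order is reached by geometric weights. On each of $n$ trajectories, take the $J$ plain windows

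$$s_i=e_i=it,\qquad w_i=\rho^{-i},\qquad i=0,\dots,J-1.\tag{15}$$

Disjoint stretches of a single trajectory serve equally well. Divide the steps into blocks $0,\dots,J$ of length $t$. Then $h_u=-\rho$ on block 0, $h_u=\rho^{1-J}$ on block $J$, and $h_u=0$ on all interior blocks.

*Proof of Theorem 1(c).* Let $n\to\infty$ in (15). Sum the $Y_u$ in block $i$ over all trajectories and divide by $n^{1/\beta}$. The resulting variables converge in law to a common multiple of independent standard one-sided $\beta$-stable variables $S_0,\dots,S_J$.

A product $\xi_u\cdot\xi_v$ with $u\ne v$ has a finite moment of any order $p\in(\beta,\min(1,\gamma))$. By subadditivity of $x^p$, the cross terms are $O(n^{1/p})=o(n^{1/\beta})$ in probability. Hence

$$\frac{Q}{M(t)}\ \Rightarrow\ \frac{-\rho S_0+\rho^{1-J}S_J}{\sum_{i<J}\rho^{-i}S_i}.$$

Now let $J\to\infty$, and let $S,S'$ be independent copies of $S_0$. By stability, the limit in law is

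$$\frac{-\rho S}{S+(\rho^\beta-1)^{-1/\beta}S'}\quad(\rho>1),\qquad\quad(1-\rho^\beta)^{1/\beta}\frac S{S'}\quad(\rho<1).$$

Both have modulus at most $2^B\Delta^{1/\beta}S/S'$. The inequality $|Q|/M(t)<\varepsilon/2$ implies the event in (3), so

$$\Pi_t(\alpha,\varepsilon)\ge P\big(S/S'<2^{-B-1}\varepsilon\Delta^{-1/\beta}\big).$$

Finally, $P(S/S'<x)\ge P(S\le1)P(S'>1/x)\ge c\min(1,x^\beta)$, and $P(S/S'\ge x)\le Cx^{-\beta}E(S')^{-\beta}\le Cx^{-\beta}$. These give the two claims. ∎

Each method involves finitely many jumps. So for given $t,\alpha,\varepsilon$, the lower bounds also hold for truncated flights once $l_m$ is large enough.

Next we remove the assumption of a power-law tail. The deciding property is Feller's condition [15],

$$\limsup_{x\to\infty}\frac{x\,T(x)}{E[Y;\,Y\le x]}<\infty.\tag{16}$$

**Theorem 2.** *Let $\xi$ be any symmetric jump of positive, non-constant length. If (16) holds, then for each $\alpha>0$, $\alpha\ne1$, there is $\varepsilon>0$ such that $\Pi_t(\alpha,\varepsilon)\le1-\varepsilon$ for all $t$. If (16) fails, then $\Pi_t(\alpha,\varepsilon)=1$ for all $\alpha>0$, $\varepsilon>0$ and $t$.*

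*Proof.* Assume (16), and put $U(x)=E[Y;Y\le x]/x$ and $H(x)=E\min(1,Y/x)=T(x)+U(x)$. There is $\sigma>0$ with $U\ge\sigma H$ on $[1,\infty)$. Since $H'(x)=-U(x)/x$ almost everywhere, $H(\lambda x)\le\lambda^{-\sigma}H(x)$ for $\lambda,x\ge1$. Hence $G(x)\le x^{-\sigma}/4$ for $x\ge1$, and Lemma 2 applies with $K$ and $\theta$ independent of the method and of $t$.

Take $y=\Delta/100$. If $R(y)>\Delta/16$, then $\sum P(|h_u|Y>y)>\Delta/(16\theta)$, and so $P(N>y)\ge1-e^{-\Delta/(16\theta)}$. If $R(y)\le\Delta/16$, Lemma 2 gives $P(N>y)\ge1/2$, by its first bound when $V(y)\ge4$ and by its second otherwise.

By Lemma 1, $P(|Q|>c_2)\ge c_2$, where $c_2>0$ depends only on $\alpha$ and the jump law. By (9), $P(2^B\varepsilon M(t)>c_2)\le c_2/2$ for small $\varepsilon$. So (8) fails with probability at least $c_2/2$, which proves the first claim.

If (16) fails, there is a sequence $x\to\infty$ along which $U(x)=o(T(x))$. Use (15) with fixed $J$ and $n=\lceil J^{-1/2}/T(x)\rceil$, and call a jump long if $Y_u>x$. Consider the event that some interior block contains a long jump, no end block does, and no trajectory contains two. Its probability has lower limit at least

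$$1-e^{-t(J-1)/\sqrt J}-2t/\sqrt J.$$

On this event, the long jumps alone give exactly $M(2t)=(1+\rho)M(t)$, with $M(t)$ at least a fixed multiple of $x$. The short jumps alone give values of $M(t)$ and $M(2t)$ with mean $O(nxU(x))=o(x)$. By the triangle inequality for the seminorm $M^{1/2}$, $\hat\alpha(t)\to\alpha$ in probability on this event. Letting $J\to\infty$ proves the second claim. ∎

It remains to consider the amplitude. Here we allow every non-zero positive semidefinite form $F=\sum f_{uv}\xi_u\cdot\xi_v$ in $n$ jumps, which includes (2) at any fixed time.

**Theorem 3.** *Let the jump length follow the continuous or integer law proportional to $r^{-1-\gamma}$ on $[1,l_m]$, $2\le l_m\le\infty$. Put $\delta=\min\big(1,(l_m^\gamma/n)^{1/2}\big)$. For every such $F$ and every $x>0$,*

$$P\big(|F/x-1|>c\delta\big)\ge c.$$

*For finite $l_m$, the form $F=\sum Y_u$ has relative standard deviation at most $C(l_m^\gamma/n)^{1/2}$. The constants depend only on $\gamma$.*

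*Proof.* We have $EY\asymp l_m^{2-\gamma}$ and $EY^2\asymp l_m^{4-\gamma}$. So $EY^2/(EY)^2\asymp l_m^\gamma$, which proves the statement about $\sum Y_u$.

For the lower bound, put $a_u=f_{uu}$ and normalize as before, so that the numbers $m_u=E\min(1,a_uY)$ add up to $1/4$. Relations (9) and (10) hold for $F$. If $x$ exceeds a large constant, they give $P(F\le x/2)\ge1/2$. So we may assume $x\le C$.

Let $Y_{\max}$ be the largest possible value of $Y$, and put $v_u=E\min(1,a_u^2Y^2/\delta^2)$. Divide the indices with $a_u>0$ into two groups. If $a_uY_{\max}\le\delta$, then

$$v_u=\frac{m_u^2\,EY^2}{\delta^2(EY)^2}\ge cn\,m_u^2.$$

If $a_uY_{\max}>\delta$, then $\delta/(4a_u)<Y_{\max}/4$, and the power law gives

$$v_u\ge\tfrac1{16}P\big(Y\ge\delta/(4a_u)\big)\ge c\,a_u^\beta\ge c\,m_u.$$

One of the groups carries $\sum m_u\ge1/8$. In either case $\sum v_u\ge c$, by the Cauchy–Schwarz inequality for the first group and directly for the second.

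The sum $\sum\min(1,a_u^2Y_u^2/\delta^2)$ thus has mean at least $c$ and variance at most its mean. Paley–Zygmund gives $P(\sum a_u^2Y_u^2>c\delta^2)\ge c$. Lemma 1 applied to $F-x$ yields $P(|F-x|>c\delta)\ge c$, and $x\le C$ completes the proof. ∎

Hence quadratic averages with $F/x\to1$ in probability, for non-random $x$, exist if and only if $n/l_m^\gamma\to\infty$. The scale $l_m^\gamma$ is the Gaussian crossover of Mantegna and Stanley [16]. Theorem 3 adds that no weighting reaches self-averaging earlier.

## 3. Conclusion

For all weighted time and ensemble averages (2), the question raised in [2] has a negative answer: none gives $t^{2/\gamma}$ reproducibly, even over one doubling of time. For regular flights with $\gamma=1/2$, the probability of finding the exponent 4 within $\varepsilon$ is at most $C\varepsilon^{1/4}$, however many data are used. Without a cutoff this order is attained. The suggested non-ergodicity also takes a precise form, since every quadratic average keeps relative fluctuations of order one as long as $n=O(l_m^\gamma)$.

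This is compatible with a rough $t^4$ trend over many decades. For a fixed method and a stable flight, $t^{-2/\gamma}M(t)$ converges in law to a positive variable, so $\log M(t)/\log t\to2/\gamma$ in probability while the local exponent keeps fluctuating. With a fixed cutoff, the same argument gives the limit 1. A precise local measurement of $2/\gamma$ needs a different statistic, such as the known average of logarithms of increments [17].

The sharp bound of Theorem 1(b) has been proved only for regular flights. Some regularity is necessary, since on a lattice a single window gives $\hat\alpha=2$ with positive probability. We have not determined the weakest sufficient condition. The other results include lattice flights. Asymmetric jumps and weights that depend on the data are not treated here.
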